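\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Conservative jump processes]{Conservative jump processes and relativistic stochastic mechanics}
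\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlen proved that Nelson's diffusion exists for every finite energy solution of the Schr\"odinger equation. For the relativistic Schr\"odinger equation De Angelis proposed a jump process, whose existence as a Markov process has been disputed. We prove that this process exists, is unique and is Markov for every state of finite energy, with no assumption on its nodes or smoothness. The result holds for any number of particles and for any symmetric pure jump kinetic energy. In the relativistic case a process exists even for every square integrable state, whereas uniqueness can fail for a state lying in $H^s$ for all $s<\frac12$. We also obtain Markov uniqueness for non-local ground state transforms, and convergence to Nelson's diffusion as the speed of light tends to infinity.
\end{abstract}

\maketitle

\tableofcontents

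\section{Introduction}\label{SEC1}

Stochastic mechanics represents a quantum state by a random motion in configuration space, whose position is distributed at every time according to Born's rule. In Nelson's formulation \cite{Nelson}, a normalized solution of $i\partial_t\psi=-\frac12\Delta\psi+V\psi$ corresponds to the diffusion
\begin{equation}\label{EQnelson}
dX_t=(\re+\im)\frac{\nabla\psi_t}{\psi_t}(X_t)\,dt+dB_t,\qquad X_t\sim|\psi_t|^2dx.
\end{equation}
The drift blows up at the zeros of $\psi$, called nodes, and for a general state it is only measurable. The existence of $X$ was therefore a basic problem of the subject. It was solved for stationary states by means of Dirichlet forms \cite{AHS,MZ}, and for all states of finite energy by Carlen \cite{Carlen}. Cattiaux and L\'eonard \cite{CL94,CL95} later recovered and extended Carlen's theorem by minimizing relative entropy. In the stationary case R\"ockner and Zhang \cite{RZ} showed moreover that the generator, restricted to test functions, has only one symmetric Markovian extension.

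A spinless relativistic particle of positive energy obeys the equation
\begin{equation}\label{EQrel}
i\partial_t\psi=\big(\sqrt{-c^2\Delta+m^2c^4}-mc^2\big)\psi+V\psi .
\end{equation}
Up to sign, its kinetic energy generates a pure jump L\'evy process; see \cite{CMS}. Denote the L\'evy measure by $\nu$. In 1990 De Angelis \cite{DA} proposed that the counterpart of \eqref{EQnelson} is a Markov process which jumps from $x$ to $x+z$ at the rate
\begin{equation}\label{EQrates}
\left(\left|\frac{\psi_t(x+z)}{\psi_t(x)}\right|+\im\frac{\psi_t(x+z)}{\psi_t(x)}\right)\nu(dz).
\end{equation}
De Angelis and Serva \cite{DS} studied the passage from these processes to Nelson's diffusions as $c\to\infty$. The same equation with other L\'evy generators, such as the fractional Laplacian, is considered in \cite{CP}.

The status of this proposal has remained unsettled. Garbaczewski, Klauder and Olkiewicz \cite[\S1]{GKO} asked which stochastic processes are consistent with the evolution of $|\psi_t|^2$ under the free equation \eqref{EQrel}. They answered with jump processes, but argued from an explicit example that the Markov property fails for non-stationary states, in contradiction with \cite{DA}. For stationary states, Markov processes are constructed in \cite{AC}, and can also be obtained from the Girsanov transforms of \cite{CFTYZ}. The superposition principle for non-local operators in \cite{RXZ} requires pointwise bounds on the coefficients, which \eqref{EQrates} violates near a node. To our knowledge no analogue of Carlen's theorem has been available, nor any uniqueness theorem allowing nodes.

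Our first main result, Theorem~\ref{THMmain}, settles this problem. For every solution of finite energy there is exactly one process with the rates \eqref{EQrates} and the marginals $|\psi_t|^2dx$, and this process is Markov. The theorem holds for every symmetric L\'evy measure. In particular it covers many particles, subcritical Coulomb potentials, and the fractional Schr\"odinger equation.

The second result, Theorem~\ref{THMall}, is specific to bounded group velocity. For \eqref{EQrel} the generator of the process makes sense for every $\psi\in L^2$, and we prove existence with no condition on the energy. We claim neither uniqueness nor the Markov property in this generality. Uniqueness is in fact false. Theorem~\ref{THMex} gives a stationary state in $\R^3$, for a potential singular at one point, which lies in $H^s$ for all $s<\frac12$ and carries two different processes. Thus the energy space $H^{1/2}$ is the exact threshold for uniqueness on the Sobolev scale.

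Two further results complete the comparison with diffusions. Theorem~\ref{THMmu} is the non-local analogue of the R\"ockner--Zhang theorem. It implies that test functions are dense in the fractional Sobolev space with weight $\varphi(x)\varphi(y)$ for every $\varphi\geq0$ of finite energy. Density for particular singular weights was proved in \cite{DV,LL}. Theorem~\ref{THMlim} shows that the jump processes converge to Nelson's diffusion as $c\to\infty$, for every initial state of finite non-relativistic energy.

The construction rests on the duality between relative entropy and the Hamilton--Jacobi equation. This idea goes back to Dawson and G\"artner \cite{DG} and Cattiaux and L\'eonard \cite{CL95}; for jump processes see L\'eonard \cite{Leo95,Leo12}. Prescribing only the marginals would not be enough here, since the law of least entropy need not have the rates \eqref{EQrates}. We prescribe the mean flux of jumps as well, and the equality case of Jensen's inequality then identifies the rates. For uniqueness we show that the entropy of any solution equals a linear functional of that solution, and use strict convexity. The nodal set never has to be analysed.

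The setting and the two main theorems are given in \S\ref{SEC2}. They are proved in \S\ref{SEC3} and \S\ref{SEC4} respectively. Stationary states, including the counterexample, are treated in \S\ref{SEC5}, and the non-relativistic limit in \S\ref{SEC6}. The appendix collects the facts on entropy and semimartingales that we use.

\subsection*{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, $D=-i\nabla$ and $\delta_zf(x):=f(x+z)-f(x)$. The space $C_b^k$ consists of the functions with bounded continuous derivatives up to order $k$. Test functions are real valued. We fix $\chi\in C_c^\infty(\R^d)$ with $1_{\{|x|\le1\}}\le\chi\le1_{\{|x|<2\}}$ and put $\chi_R:=\chi(\cdot/R)$. An inequality up to a constant factor is written with $\lesssim$, and a two-sided one with $\approx$.

The Skorokhod spaces of paths in $\R^d$ on $[0,\infty)$ and $[0,T]$ are $\Omega$ and $\Omega_T$. They carry the coordinate process $X$ and its right continuous filtration. Expectation under $\bP$ is $\bE_\bP$, and relative entropy is $\Ent(\cdot\,|\,\cdot)$. Finally,
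\begin{equation}\label{EQell}
\ell(q):=q\log q-q+1=\sup_{s\in\R}\,(sq-e^s+1)\le(q-1)^2,\qquad q\ge0.
\end{equation}

\section{Processes associated with wave functions}\label{SEC2}

Let $\nu$ be a symmetric measure on $\R^d\setminus\{0\}$ with $\int(1\wedge|z|^2)\nu(dz)<\infty$. Set
\[
\Psi(\xi):=\int(1-\cos\xi\cdot z)\,\nu(dz),\qquad Lf:=-\Psi(D)f=\frac12\int(\delta_zf+\delta_{-z}f)\,\nu(dz).
\]
The kinetic energy and its domain are
\[
\sE(u):=\frac12\iint|\delta_zu(x)|^2\,\nu(dz)\,dx,\qquad \sF:=\{u\in L^2(\R^d):\sE(u)<\infty\}.
\]
The main example is a system of $N$ relativistic particles with masses $m_k\geq0$:
\begin{equation}\label{EQsymbol}
\Psi_c(\xi)=\sum_{k=1}^N\Big(\sqrt{c^2|\xi_k|^2+m_k^2c^4}-m_kc^2\Big),\qquad \xi=(\xi_1,\dots,\xi_N).
\end{equation}
This symbol is Lipschitz, and $\sF=H^{1/2}(\R^d)$.

For $f\in C_c^\infty(\R^d)$ and $u\in\sF$ define
\begin{equation}\label{EQK}
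K_fu:=uLf+\int\delta_zf\,\delta_zu\,\nu(dz).
\end{equation}
With $\Gamma f:=\int(\delta_zf)^2\nu(dz)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{EQKbound}
\|K_fu\|\le\|Lf\|_\infty\|u\|+\big(2\|\Gamma f\|_\infty\sE(u)\big)^{1/2}.
\end{equation}
Moreover $K_fu$ is the limit in $L^2$, as $\eps\downarrow0$, of
\[
K_f^\eps u:=\int_{|z|>\eps}\delta_zf\;u(\cdot+z)\,\nu(dz).
\]
Hence $K_f$ is real and antisymmetric. On Schwartz functions it is the commutator $K_fu=L(fu)-fLu$. Write $f(x)=\int e^{i\xi\cdot x}\hat f(\xi)d\xi$ and note that $[\Psi(D),e^{i\xi\cdot x}]=e^{i\xi\cdot x}(\Psi(D+\xi)-\Psi(D))$. It follows that if $\Psi$ is Lipschitz, then $K_f$ extends to a bounded operator on $L^2$ with
\begin{equation}\label{EQKlip}
\|K_f\|_{L^2\to L^2}\le\mathrm{Lip}(\Psi)\int|\xi|\,|\hat f(\xi)|\,d\xi .
\end{equation}

\begin{definition}\label{DEFwave}
Let $\psi\in C([0,\infty);L^2(\R^d))$ satisfy $\|\psi_t\|=1$, and put $\rho_t:=|\psi_t|^2$. We say that $\psi$ has \emph{finite energy} if $\int_0^T\sE(\psi_t)dt<\infty$ for all $T$. Assume that $\psi$ has finite energy or that $\Psi$ is Lipschitz. Then $\psi$ is a \emph{wave} if
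\begin{equation}\label{EQcont}
\int f\rho_t\,dx-\int f\rho_0\,dx=\int_0^t\im\int\overline{\psi_s}\,K_f\psi_s\,dx\,ds,\qquad f\in C_c^\infty(\R^d),\ t\geq 0.
\end{equation}
\end{definition}

Solutions of the Schr\"odinger equation are waves, as we now check. Call a real $V\in L^1_{\rm loc}(\R^d)$ \emph{admissible} if there are $\kappa<1$ and $C$ such that
\[
\int V_-|u|^2dx\le\kappa\,\sE(u)+C\|u\|^2,\qquad u\in\sF.
\]
The form $h(u):=\sE(u)+\int V|u|^2dx$ is then closed on $\cD(h):=\sF\cap L^2(V_+dx)$. We call the associated operator $H=-L+V$ an \emph{admissible Hamiltonian}. Subcritical Coulomb potentials are admissible for \eqref{EQsymbol}; see \cite{Herbst}.

\begin{lemma}\label{LMwave}
If $H$ is admissible, $\psi_0\in\cD(h)$ and $\|\psi_0\|=1$, then $\psi_t:=e^{-itH}\psi_0$ is a wave of finite energy.
\end{lemma}
\begin{proof}
Conservation of $h(\psi_t)$ bounds $\sE(\psi_t)$ uniformly in $t$. The map $t\mapsto\psi_t$ is continuous in $\cD(h)$ and $C^1$ in its dual, and multiplication by $f$ is bounded on $\cD(h)$. With forms antilinear in the first argument, we obtain
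\begin{align*}
\frac d{dt}\int f\rho_t\,dx&=2\im h(f\psi_t,\psi_t)=2\im\sE(f\psi_t,\psi_t)\\
&=\iint\delta_zf\,\im\big(\overline{\psi_t}\,\delta_z\psi_t\big)\,\nu(dz)\,dx .
\end{align*}
By \eqref{EQK} this is \eqref{EQcont}.
\end{proof}

Fix a jointly Borel version of a wave $\psi$. Let $q_t(x,z)\ge0$ be the factor in front of $\nu(dz)$ in \eqref{EQrates}, with $q_t(x,z):=1$ when $\psi_t(x)=0$. On $\{\rho_t>0\}$ define
\begin{equation}\label{EQgen}
\cL^\psi_tf:=\frac{|\psi_t|\,K_f|\psi_t|+\im(\overline{\psi_t}\,K_f\psi_t)}{\rho_t},
\end{equation}
and put $\cL_t^\psi f:=0$ elsewhere. If $\psi_t\in\sF$, then \eqref{EQK} shows that a.e. on $\{\rho_t>0\}$
\begin{equation}\label{EQgen2}
\cL^\psi_tf=Lf+\int\delta_zf\,(q_t-1)\,\nu(dz)=\lim_{\eps\downarrow0}\int_{|z|>\eps}\delta_zf\;q_t\,\nu(dz).
\end{equation}
So \eqref{EQgen} is the generator of De Angelis. When $\Psi$ is Lipschitz, it extends that generator by continuity to all states in $L^2$. In both cases $\rho\,\cL^\psi f$ is integrable on $[0,T]\times\R^d$.

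\begin{definition}
A \emph{Nelson law} of a wave $\psi$ is a probability measure on $\Omega$ under which $X_t$ has density $\rho_t$ for every $t\geq0$, and
\[
f(X_t)-\int_0^t\cL_s^\psi f(X_s)\,ds
\]
is a martingale for every $f\in C_c^\infty(\R^d)$.
\end{definition}

The marginals are absolutely continuous, so this notion does not depend on the version of $\psi$. Let $\bQ^\mu$ denote the law of the L\'evy process with generator $L$ and initial distribution $\mu$.

\begin{theorem}\label{THMmain}
Every wave $\psi$ of finite energy has exactly one Nelson law $\bP^\psi$. Under $\bP^\psi$ the process $X$ is Markov. It is a semimartingale without continuous martingale part, and its jump measure has the compensator $q_t(X_{t-},z)\nu(dz)dt$. Furthermore, for the restrictions to $[0,T]$,
\begin{equation}\label{EQentmain}
\Ent(\bP^\psi\,|\,\bQ^{\rho_0dx})=\int_0^T\!\!\iint\ell(q_t(x,z))\,\rho_t(x)\,\nu(dz)\,dx\,dt\le8\int_0^T\sE(\psi_t)\,dt .
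\end{equation}
\end{theorem}

\begin{theorem}\label{THMall}
Let $\Psi$ be Lipschitz, for instance of the form \eqref{EQsymbol}. Let the self-adjoint operator $H$ be an admissible Hamiltonian or a strong resolvent limit of admissible Hamiltonians. For every $\psi_0\in L^2(\R^d)$ with $\|\psi_0\|=1$, the function $\psi_t:=e^{-itH}\psi_0$ is a wave and has a Nelson law.
\end{theorem}

\begin{remark}
The example of \cite[\S3]{GKO} is $d=1$, $\Psi(\xi)=|\xi|$, $V=0$ and
\[
\psi_t(x)=\sqrt{\frac2\pi}\,\frac{1+it}{(1+it)^2+x^2}.
\]
It has finite energy, so Theorem~\ref{THMmain} provides a Markov process with the marginals $|\psi_t|^2dx$. The obstruction described there can therefore only concern a narrower class of transition kernels.
\end{remark}

\section{States of finite energy}\label{SEC3}

Theorem~\ref{THMmain} follows from a statement about general jump rates. Fix $T>0$ and a Borel function $q:[0,T]\times\R^d\times\R^d\to[0,\infty)$. Put
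\[
a(t,x):=\int\ell(q_t(x,z))\,\nu(dz),\qquad \cL_tf:=Lf+\int\delta_zf\,(q_t-1)\,\nu(dz),
\]
with $\cL_tf(x):=0$ where $a(t,x)=\infty$. Take $s=\pm(1\wedge|z|)$ in \eqref{EQell} and use $e^s-1-s\le s^2$ for $|s|\le1$. This gives $(1\wedge|z|)|q-1|\le\ell(q)+1\wedge|z|^2$, and hence
\begin{equation}\label{EQdom}
\int(1\wedge|z|)\,|q_t-1|\,\nu(dz)\lesssim1+a,\qquad|\cL_tf|\lesssim\|f\|_{C_b^2}(1+a).
\end{equation}
A probability measure $\bP$ on $\Omega_T$ is called a \emph{solution of finite action} if
\[
A(\bP):=\bE_\bP\int_0^Ta(t,X_t)\,dt<\infty
\]
and $f(X_t)-\int_0^t\cL_sf(X_s)ds$ is a $\bP$-martingale for all $f\in C_c^\infty(\R^d)$.

\begin{proposition}\label{PROmain}
\begin{enumerate}
\item For each initial distribution $\mu_0$ there is at most one solution $\bP$ of finite action. It is Markov, and $\Ent(\bP\,|\,\bQ^{\mu_0})=A(\bP)$.
\item Let $(\mu_t)_{0\le t\le T}$ be a weakly continuous family of probability measures with $A_0:=\int_0^T\!\int a\,d\mu_t\,dt<\infty$. Assume that
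\begin{equation}\label{EQFP}
\int f\,d\mu_t-\int f\,d\mu_0=\int_0^t\!\int\cL_sf\,d\mu_s\,ds,\qquad f\in C_c^\infty(\R^d),\ t\le T.
\end{equation}
Then there is a solution of finite action with the marginals $\mu_t$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{PROmain}}
Write $\bQ:=\bQ^{\mu_0}$. Steps 1--3 prove the first assertion, and Steps 4--6 prove the second.

\subsubsection{Step 1}
Every $f\in C_b^2$ is a bounded pointwise limit of test functions, together with its derivatives up to order two. By \eqref{EQdom} and dominated convergence, the martingale property of a solution of finite action extends to $f\in C_b^2$. Now use (A1) of Appendix~\ref{SECA}. A law with $A(\bP)<\infty$ is a solution if and only if $X$ has the intensity $q_t(X_{t-},z)$ under $\bP$. The local martingales occurring here are martingales, because they are dominated by a multiple of $1+\int_0^Ta(t,X_t)dt$.

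In the same way \eqref{EQFP} extends to $f\in C_b^2$. Subdividing $[0,T]$ and passing to the limit then gives, for $w\in C^1([0,T];C_b^2)$,
\begin{equation}\label{EQFP2}
\int w_T\,d\mu_T-\int w_0\,d\mu_0=\int_0^T\!\!\int(\partial_tw+\cL_tw)\,d\mu_t\,dt .
\end{equation}

\subsubsection{Step 2}
We show that a solution $\bP$ of finite action starting from $\mu_0$ satisfies
\begin{equation}\label{EQupper}
\Ent(\bP\,|\,\bQ)\le A(\bP).
\end{equation}
Take $0=t_0<\dots<t_k=T$ and $F=G(X_{t_0},\dots,X_{t_k})$ with $G\in C_b^\infty$. Let $e^{W_t}$ be the conditional expectation of $e^F$ under $\bQ$ given the past at time $t$. We use the explicit version obtained from the L\'evy semigroup, which is defined on all of $\Omega_T$. For $t\in[t_j,t_{j+1}]$ it has the form
\[
W_t=w^j(X_{t_0},\dots,X_{t_j};t,X_t),
\]
and these expressions agree at the endpoints. The function $w=w^j$ is smooth and bounded, with bounded derivatives. In its last two variables it solves $(\partial_t+L)e^{w}=0$, that is,
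\[
\partial_tw+Lw+\int\big(e^{\delta_zw}-1-\delta_zw\big)\nu(dz)=0 .
\]
By \eqref{EQell}, wherever $a<\infty$,
\[
\partial_tw+\cL_tw=\int\big(q_t\,\delta_zw-e^{\delta_zw}+1\big)\nu(dz)\le a .
\]
Apply It\^o's formula under $\bP$ on each interval $[t_j,t_{j+1}]$. The local martingale terms are martingales by \eqref{EQdom}, so $\bE_\bP(F-W_0)\le A(\bP)$. Since $W_0$ is a function of $X_0$, Jensen's inequality gives $\bE_\bP W_0=\bE_\bQ W_0\le\log\bE_\bQ e^F$. Thus
\[
\bE_\bP F-\log\bE_\bQ e^F\le A(\bP).
\]
Every bounded Borel functional can be approximated boundedly in $L^1(\bP+\bQ)$ by such $F$. Hence \eqref{EQupper} follows from (A3).

\subsubsection{Step 3}
By Step 1 and Lemma~\ref{LMlower}, the reverse of \eqref{EQupper} also holds. So $\Ent(\bP\,|\,\bQ)=A(\bP)$ for every solution of finite action starting from $\mu_0$. These solutions form a convex set. On this set $A$ is affine, while the entropy is finite and strictly convex. The set therefore contains at most one point.

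To prove the Markov property, fix $t$. Define $\bP'$ by requiring that $(X_s)_{s\le t}$ and $(X_s)_{s\ge t}$ each have the same law as under $\bP$, and that they are conditionally independent given $X_t$. Then $\bP'$ has the same marginals as $\bP$, so $A(\bP')=A(\bP)$. The martingale property on $[0,t]$ only involves the law of $(X_s)_{s\leq t}$, so it holds under $\bP'$.

Now let $t\le s<s'$ and $Z:=f(X_{s'})-f(X_s)-\int_s^{s'}\cL_rf(X_r)dr$. By conditional independence,
\[
\bE_{\bP'}(Z\,|\,X_r,\ r\le s)=\bE_{\bP}(Z\,|\,X_r,\ t\le r\le s)=0 .
\]
Hence $\bP'$ is a solution, and $\bP'=\bP$ by uniqueness. This is the Markov property at time $t$.

\subsubsection{Step 4}
Let $\Theta$ be the vector space of pairs $\theta=(f,g)$ with
\[
f\in C_c^\infty\big((0,T)\times\R^d\big),\qquad g\in C_c^\infty\big((0,T)\times\R^d\times(\R^d\setminus\{0\})\big).
\]
Extend $g$ by zero to $z=0$. Define $F^\theta:=F^\theta_T$ and $\Lambda(\theta)$ by
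\begin{align*}
F_t^\theta&:=\int_0^tf(s,X_s)\,ds+\sum_{s\le t}g(s,X_{s-},X_s-X_{s-}),\\
\Lambda(\theta)&:=\int_0^T\!\!\int\Big(f+\int g\,q_t\,\nu(dz)\Big)d\mu_t\,dt .
\end{align*}
The number $\Lambda(\theta)$ is finite by \eqref{EQdom}. For some $\eps>0$ we have $\sup_t|F_t^\theta|\lesssim1+N_\eps$, where $N_\eps$ counts the jumps larger than $\eps$. Under $\bQ$ this count is a Poisson variable, so $F^\theta$ has all exponential moments. We claim that
\begin{equation}\label{EQdual}
\Lambda(\theta)\le A_0+\log\bE_\bQ\,e^{F^\theta},\qquad\theta\in\Theta .
\end{equation}

Set $S_tu(x):=f(t,x)u(x)+\int(e^{g(t,x,z)}-1)u(x+z)\nu(dz)$. On each $C_b^k$ this operator is bounded and norm continuous in $t$. The semigroup $e^{tL}$ is a contraction on $C_b^k$, and $L$ maps $C_b^{k+2}$ boundedly into $C_b^k$. Iterating Duhamel's formula therefore gives a solution of
\[
\partial_tu+Lu+S_tu=0,\qquad u_T=1,
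\]
which belongs to $C^1([0,T];C_b^k)$ for every $k$. By It\^o's formula, $u(t,X_t)e^{F_t^\theta}$ is a martingale for the L\'evy process. Thus $u(t,x)$ is the expectation of $\exp(F_T^\theta-F_t^\theta)$ for the process started from $x$ at time $t$. In particular $\int u_0\,d\mu_0=\bE_\bQ e^{F^\theta}$, and $\inf u>0$ by Jensen's inequality.

The function $w:=\log u$ satisfies $w_T=0$ and
\[
\partial_tw+Lw+f+\int\big(e^{g+\delta_zw}-1-\delta_zw\big)\nu(dz)=0 .
\]
Put $s:=g+\delta_zw$. Wherever $a<\infty$, \eqref{EQell} gives
\[
\partial_tw+\cL_tw+f+\int g\,q_t\,\nu(dz)=\int(sq_t-e^s+1)\,\nu(dz)\le a .
\]
Integrating against $d\mu_t\,dt$ and using \eqref{EQFP2}, we get $\Lambda(\theta)\le A_0+\int w_0\,d\mu_0$. Jensen's inequality now yields \eqref{EQdual}.

\subsubsection{Step 5}
We construct a law $\bP$ such that
\begin{equation}\label{EQconstr}
\Ent(\bP\,|\,\bQ)\le A_0,\qquad \bE_\bP F^\theta=\Lambda(\theta)\quad\text{for all }\theta\in\Theta .
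\end{equation}
Fix $\theta_1,\dots,\theta_n\in\Theta$. For $y\in\R^n$ let
\[
I(y):=\inf\big\{\Ent(\bP\,|\,\bQ):\ \bE_\bP F^{\theta_j}=y_j\text{ for all }j\big\}.
\]
The function $I$ is convex. By Lemma~\ref{LMcpt} it is lower semicontinuous, and the infimum is attained when it is finite. By (A3) its Legendre transform at $\lambda\in\R^n$ is $\log\bE_\bQ\exp F^{\sum\lambda_j\theta_j}$. The Fenchel--Moreau theorem and \eqref{EQdual} give
\[
I\big(\Lambda(\theta_1),\dots,\Lambda(\theta_n)\big)=\sup_{\theta\in\mathrm{span}\{\theta_j\}}\big(\Lambda(\theta)-\log\bE_\bQ e^{F^\theta}\big)\le A_0 .
\]
So any finitely many of the constraints in \eqref{EQconstr} can be met within the set $\{\Ent(\cdot\,|\,\bQ)\le A_0\}$. By Lemma~\ref{LMcpt} this set is compact and each constraint is closed. Hence \eqref{EQconstr} has a solution.

\subsubsection{Step 6}
Taking $g=0$ in \eqref{EQconstr} shows that $X_t$ has law $\mu_t$ for almost every $t$. Since $\bP\ll\bQ$, there are no fixed times of discontinuity, so this holds for every $t\in[0,T]$. In particular $A(\bP)=A_0$.

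By (A2), $X$ has some intensity $Y$ under $\bP$. Let $M:=\bP\otimes dt\otimes\nu$ and $\bar q:=q_t(X_{t-},z)$. Recall that $X_{t-}=X_t$ for almost every $t$. Taking $f=0$ in \eqref{EQconstr} gives
\[
\int g(t,X_{t-},z)\,Y\,dM=\int g(t,X_{t-},z)\,\bar q\,dM
\]
for all $g$ as in Step 4. The restriction of $M$ to $\{|z|>\eps\}$ is finite. Under this restriction, $\bar q$ is therefore the conditional expectation of $Y$ given $(t,X_{t-},z)$. By Jensen's inequality,
\[
\Delta_\eps:=\int_{|z|>\eps}\big(\ell(Y)-\ell(\bar q)\big)dM
\]
is non-negative and increases as $\eps\downarrow0$. On the other hand, Lemma~\ref{LMlower} gives
\[
\int\ell(Y)\,dM\le\Ent(\bP\,|\,\bQ)\le A_0=\int\ell(\bar q)\,dM .
\]
Hence $\Delta_\eps=0$ for all $\eps$. Since $\ell$ is strictly convex, $Y=\bar q$ holds $M$-a.e. By Step 1, $\bP$ is a solution of finite action. \qed

\subsection{Proof of Theorem~\ref{THMmain}}
Where $\psi_t(x)\ne0$, put $\omega:=\psi_t(x+z)/\psi_t(x)$. Then $q_t-1=(|\omega|-1)+\im(\omega-1)$, so $|q_t-1|\le2|\omega-1|$. By \eqref{EQell},
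\[
\rho_t(x)\,\ell(q_t(x,z))\le4|\delta_z\psi_t(x)|^2,
\]
and this is trivially true at the nodes as well. Integration gives the inequality in \eqref{EQentmain}.

Since $K_f$ is real and antisymmetric, $\int|\psi_t|K_f|\psi_t|dx=0$. By \eqref{EQgen} and \eqref{EQgen2}, the continuity equation \eqref{EQcont} is therefore exactly \eqref{EQFP} for $\mu_t=\rho_tdx$. Proposition~\ref{PROmain} yields a solution on every interval $[0,T]$. These solutions are consistent by uniqueness, so they define a Nelson law on $\Omega$.

Conversely, the restriction of any Nelson law to $[0,T]$ has finite action, because its marginals are $\rho_tdx$. Hence the Nelson law is unique. The remaining assertions follow from Proposition~\ref{PROmain}(1) and Step 1. \qed

\section{States of infinite energy}\label{SEC4}

Without finite energy the entropy bound is lost, and we use compactness instead. The next lemma will also serve in \S\ref{SEC6}. We abbreviate $L^1_T:=L^1([0,T]\times\R^d)$.

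\begin{lemma}\label{LMtight}
Let $\bP^n$ be Nelson laws of waves $\psi^n$, possibly for different L\'evy measures, with densities $\rho^n$ and generators $\cL^n$. Let $\rho\in C([0,\infty);L^1(\R^d))$. For each $f\in C_c^\infty(\R^d)$ let $\cL f$ be a Borel function on $[0,\infty)\times\R^d$. Assume that for all $T$ and $f$:
\begin{itemize}
\item[(a)] $\rho^n_t\to\rho_t$ in $L^1(\R^d)$ uniformly for $t\le T$;
\item[(b)] $\rho^n\cL^nf\to\rho\,\cL f$ in $L^1_T$;
\item[(c)] $\|\rho\,\cL\chi_R\|_{L^1_T}\to0$ as $R\to\infty$.
\end{itemize}
Then $(\bP^n)$ is tight on $\Omega$. Under every limit point, $X_t$ has density $\rho_t$ for all $t$, and $f(X_t)-\int_0^t\cL_sf(X_s)ds$ is a martingale for all $f\in C_c^\infty(\R^d)$.
\end{lemma}
\begin{proof}
Stop the martingale associated with $\chi_R$ when $|X|$ first exceeds $2R$. This gives
\begin{equation}\label{EQexit}
\bP^n\Big(\sup_{t\le T}|X_t|>2R\Big)\le\int(1-\chi_R)\rho_0^n\,dx+\|\rho^n\cL^n\chi_R\|_{L^1_T}.
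\end{equation}
By (a)--(c), the compact containment condition follows.

Given $f$, $T$ and $\eps$, choose a bounded continuous function $b(t,x)$ such that $\|\rho(\cL f-b)\|_{L^1_T}<\eps$. By (a) and (b), for all large $n$,
\begin{equation}\label{EQapprox}
\bE_{\bP^n}\int_0^T|\cL_t^nf-b(t,\cdot)|(X_t)\,dt<\eps .
\end{equation}
The same approximation is available for $f^2$. For stopping times $\tau\le\tau'\le(\tau+\eta)\wedge T$,
\[
\bE_{\bP^n}\big(f(X_{\tau'})-f(X_\tau)\big)^2=\bE_{\bP^n}\int_\tau^{\tau'}\big(\cL_t^n(f^2)(X_t)-2f(X_\tau)\cL_t^nf(X_t)\big)dt .
\]
For large $n$ the right hand side is at most $(1+2\|f\|_\infty)\eps+C_\eps\eta$. By Aldous' criterion \cite[Theorem~VI.4.5]{JS}, the laws of $f(X)$ are tight. Together with compact containment this implies tightness of $(\bP^n)$; see \cite[Theorem~3.9.1]{EK}.

Let $\bP$ be a limit along a subsequence. The finite dimensional distributions converge at all times outside a countable set. By (a) and right continuity, $X_t$ has density $\rho_t$ under $\bP$ for every $t$. Take $s_1,\dots,s_k\le s<t\le T$ outside the exceptional set, and a continuous function $\Phi$ of $(X_{s_1},\dots,X_{s_k})$ with $|\Phi|\le1$. By \eqref{EQapprox}, for large $n$,
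\[
\Big|\bE_{\bP^n}\Big[\Phi\Big(f(X_t)-f(X_s)-\int_s^tb(r,X_r)dr\Big)\Big]\Big|\le\eps .
\]
The functional is bounded and $\bP$-a.s. continuous, so the inequality passes to $\bP$. Replacing $b$ by $\cL f$ costs at most another $\eps$. Let $\eps\downarrow0$, and remove the restriction on the times by right continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMall}]
Let the admissible Hamiltonians $H_n$ converge to $H$ in the strong resolvent sense; the sequence may be constant. Choose normalized $\psi_0^n$ in the form domain of $H_n$ with $\psi_0^n\to\psi_0$ in $L^2$. By Lemma~\ref{LMwave} and Theorem~\ref{THMmain}, the wave $\psi^n_t:=e^{-itH_n}\psi_0^n$ has a Nelson law $\bP^n$.

Strong resolvent convergence implies that $\psi_t^n\to\psi_t$ in $L^2$, locally uniformly in $t$. The same then holds for $|\psi^n_t|\to|\psi_t|$. Since $K_f$ is bounded on $L^2$, equation \eqref{EQcont} passes to the limit, so $\psi$ is a wave. For the same reason, \eqref{EQgen} gives conditions (a) and (b) of Lemma~\ref{LMtight} with $\cL=\cL^\psi$. Finally, by \eqref{EQKlip},
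\[
\|\rho\,\cL^\psi\chi_R\|_{L^1_T}\le2T\|K_{\chi_R}\|_{L^2\to L^2}\lesssim T/R .
\]
Thus (c) holds, and every limit point of $(\bP^n)$ is a Nelson law of $\psi$.
\end{proof}

\section{Stationary states and ground state transforms}\label{SEC5}

Let $\varphi\ge0$ satisfy $\|\varphi\|=1$, and assume that $\varphi\in\sF$ or that $\Psi$ is Lipschitz. Since $K_f$ is real, $\psi_t\equiv\varphi$ is a wave. Its generator is $\cL^\varphi f=K_f\varphi/\varphi$, which belongs to $L^2(\fm)$ for $\fm:=\varphi^2dx$. Consider the ground state transform of $\sE$,
\begin{align*}
\sE^\varphi(f,g)&:=\frac12\iint\delta_zf(x)\,\delta_zg(x)\,\varphi(x)\varphi(x+z)\,\nu(dz)\,dx,\\
\sF^\varphi&:=\{f\in L^2(\fm):\sE^\varphi(f,f)<\infty\}.
\end{align*}
This form is Markovian, and it is closed by Fatou's lemma. Since $\int\varphi(x)\varphi(x+z)dx\le1$, its domain contains all bounded Lipschitz functions. Let $\sF_0^\varphi$ be the closure of $C_c^\infty(\R^d)$ in $\sF^\varphi$. Then $(\sE^\varphi,\sF_0^\varphi)$ is a Dirichlet form as well \cite[Theorem~3.1.1]{FOT}.

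If $\nu$ is restricted to $\{|z|>\eps\}$, symmetry turns $\sE^\varphi(f,g)$ into $-\int g\varphi\,K_f^\eps\varphi\,dx$. Suppose that $K_f^\eps\varphi\to K_f\varphi$ in $L^2$ for all $f\in C_c^\infty(\R^d)$, as is the case for $\varphi\in\sF$. Letting $\eps\downarrow0$ then gives
\begin{equation}\label{EQibp}
\sE^\varphi(f,g)=-\int g\,\cL^\varphi f\,d\fm,\qquad f\in C_c^\infty(\R^d),\ g\in\sF^\varphi .
\end{equation}
So the generators of both Dirichlet forms extend $(\cL^\varphi,C_c^\infty(\R^d))$. We also record that, as $R\to\infty$,
\begin{equation}\label{EQchi}
\|L\chi_R\|_\infty+\|\Gamma\chi_R\|_\infty+\sE^\varphi(\chi_R,\chi_R)\lesssim\int\big(1\wedge R^{-2}|z|^2\big)\nu(dz)\to0 .
\end{equation}

\subsection{Markov uniqueness}
The reduction of Markov uniqueness to a density statement in $L^1$ is standard; see \cite{Eberle}. We derive that statement from Proposition~\ref{PROmain}.

\begin{theorem}\label{THMmu}
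Let $\varphi\in\sF$, $\varphi\geq0$ and $\|\varphi\|=1$. Then $(1-\cL^\varphi)C_c^\infty(\R^d)$ is dense in $L^1(\fm)$. There is exactly one symmetric Dirichlet form on $L^2(\fm)$ whose generator extends $(\cL^\varphi,C_c^\infty(\R^d))$. In particular $\sF_0^\varphi=\sF^\varphi$.
\end{theorem}
\begin{proof}
Let $u\in L^\infty(\fm)$ satisfy $\int u(f-\cL^\varphi f)d\fm=0$ for all $f\in C_c^\infty(\R^d)$. We must show that $u=0$, and we may assume that $\|u\|_\infty\le e^{-1}$. By \eqref{EQKbound} and \eqref{EQchi}, $\cL^\varphi\chi_R\to0$ in $L^1(\fm)$. Hence $\int u\,d\fm=0$, and
\[
\mu_t:=(1+e^tu)\,\fm,\qquad0\le t\le1,
\]
are probability measures. Since $\int\cL^\varphi f\,d\fm=0$, they solve \eqref{EQFP} for the rates of the wave $\varphi$. Their action is finite because $\mu_t\le2\fm$. By Proposition~\ref{PROmain}(2), they are the marginals of a solution of finite action.

The law $(1+u(X_0))\bP^\varphi$ is also a solution of finite action, and it starts from $\mu_0$. By Proposition~\ref{PROmain}(1), the two solutions coincide. At time $1$ we obtain, for bounded Borel $f$,
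\[
e\int fu\,d\fm=\bE_{\bP^\varphi}\big[u(X_0)f(X_1)\big]\le\|u\|_\infty\|f\|_{L^1(\fm)} .
\]
Thus $e\|u\|_\infty\le\|u\|_\infty$, and $u=0$.

The $1$-resolvent of a symmetric Dirichlet form is a contraction for the norm of $L^1(\fm)$. If the generator extends $\cL^\varphi$, this resolvent maps $(1-\cL^\varphi)f$ to $f$. By the density just proved, it is uniquely determined. The last assertion now follows from \eqref{EQibp}.
\end{proof}

\subsection{Non-uniqueness below the energy space}
We now show that finite energy cannot be weakened on the Sobolev scale, in Theorem~\ref{THMmu} or in the uniqueness part of Theorem~\ref{THMmain}. As in Zhikov's examples for local weighted spaces \cite{Zhikov}, a single point is reached through two channels which smooth functions cannot tell apart. Here the channels must be thin chains of bumps, so that direct jumps from one to the other carry finite energy.

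\begin{theorem}\label{THMex}
Let $d=3$ and $\Psi(\xi)=\sqrt{|\xi|^2+m^2}-m$ with $m\ge0$. There is a normalized function $\varphi\in\bigcap_{s<1/2}H^s(\R^3)$, smooth and strictly positive on $\R^3\setminus\{0\}$, with the following properties.
\begin{enumerate}
\item The identity \eqref{EQibp} holds, but $\sF_0^\varphi\ne\sF^\varphi$.
\item The wave $\psi_t\equiv\varphi$ has two different Nelson laws. Both are stationary, reversible and Markov.
\item For some real $V\in C^\infty(\R^3\setminus\{0\})$, the operator $-L+V$ on $C_c^\infty(\R^3\setminus\{0\})$ has a self-adjoint extension $H\ge0$ with $H\varphi=0$.
\end{enumerate}
\end{theorem}

The proof has five steps. We use that $\nu(dz)=k(z)dz$, where $k$ is smooth away from $0$, $k(z)\lesssim|z|^{-4}$ everywhere, and $k(z)\approx|z|^{-4}$ for $|z|\le1$; see \cite{CMS}.

\subsubsection{Step 1}
For $n\ge1$ put
\[
p_n:=\exp(-n^{1/5}),\qquad r_n:=p_n-p_{n+1}\approx n^{-4/5}p_n,\qquad b_n:=n^{3/5}/r_n .
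\]
The sequence $r_n$ decreases, and $r_{n+1}\approx r_n$. Let $e_1:=(1,0,0)$. Let $B_n$ and $B_n^*$ be the open balls with centre $p_ne_1$ and radii $r_n/8$ and $r_n/4$. The balls $B_n^*$ are disjoint. They lie in the cone $\{x_1>|x|/2\}$ and in $\{|x|<1/2\}$. Define
\[
\varphi_+(x):=\sum_nb_n\,\chi\big(8(x-p_ne_1)/r_n\big),\qquad\varphi_-(x):=\varphi_+(-x),\qquad\varphi_0(x):=e^{-|x|^2},
\]
and let $\varphi$ be the normalized multiple of $\varphi_0+\varphi_++\varphi_-$. The $n$-th term of $\varphi_+$ is supported in $B_n^*$ and equals $b_n$ on $B_n$. For $0\le s<\frac12$ its $H^s$ norm is at most a constant times $b_nr_n^{3/2-s}=n^{3/5}r_n^{1/2-s}$, which is summable. So $\varphi$ has the stated regularity.

For $u\in H^{1/4}$ we have
\[
\int(1\wedge|z|)\,\|\delta_zu\|\,\nu(dz)\lesssim\|u\|_{H^{1/4}}\int(1\wedge|z|)^{5/4}\nu(dz)<\infty .
\]
Hence \eqref{EQK} remains valid on $H^{1/4}$, and $K_f^\eps\varphi\to K_f\varphi$ in $L^2$. This proves \eqref{EQibp}.

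\subsubsection{Step 2}
For $f\in\sF^\varphi$ let $\lambda_n^\pm(f)$ be the Lebesgue average of $f$ over $\pm B_n$. For $x\in B_n$ and $y\in B_{n+1}$,
\[
\varphi(x)\varphi(y)k(x-y)\gtrsim b_n^2r_n^{-4}=n^{6/5}r_n^{-6}.
\]
Therefore
\[
|\lambda_{n+1}^+(f)-\lambda_n^+(f)|^2\lesssim n^{-6/5}\iint_{B_n\times B_{n+1}}(f(x)-f(y))^2\varphi(x)\varphi(y)k(x-y)\,dx\,dy .
\]
The sets $B_n\times B_{n+1}$ are disjoint, and $\sum n^{-6/5}<\infty$. By the Cauchy--Schwarz inequality,
\[
\sum_n|\lambda_{n+1}^+(f)-\lambda_n^+(f)|\lesssim\sE^\varphi(f,f)^{1/2}.
\]
Also $|\lambda_1^+(f)|\lesssim\|f\|_{L^2(\fm)}$. So $\lambda^+:=\lim_n\lambda_n^+$ is a continuous linear functional on $\sF^\varphi$, and so is $\lambda^-:=\lim_n\lambda_n^-$. Both equal $f(0)$ when $f$ is a test function. Thus $\lambda^+=\lambda^-$ on $\sF_0^\varphi$.

\subsubsection{Step 3}
Let $g(x):=(-1)\vee(2x_1/|x|)\wedge1$. Then $g=\pm1$ on the support of $\varphi_\pm$, away from the origin, so $\lambda^\pm(g)=\pm1$. To prove (1) it remains to show that $\sE^\varphi(g,g)<\infty$. We expand the product $\varphi(x)\varphi(y)$ into its nine terms.

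The terms $\varphi_+\varphi_+$ and $\varphi_-\varphi_-$ contribute nothing. Next, $|\delta_zg(x)|\lesssim1\wedge(|z|/|x|)$, which gives $\int(\delta_zg(x))^2\nu(dz)\lesssim|x|^{-1}$. By symmetry, the terms containing the bounded factor $\varphi_0$ contribute at most a constant times $\int\varphi(x)|x|^{-1}dx$. This is finite because $\varphi\in L^1\cap L^2$.

It remains to treat $\varphi_+\varphi_-$. The $n$-th bump has integral $\approx b_nr_n^3\approx p_n^2/n$. The distance between $B_n^*$ and $-B_l^*$ is at least $\frac34(p_n+p_l)$. So these terms contribute at most a constant times
\[
\sum_{n,l}\frac{p_n^2p_l^2}{nl\,(p_n+p_l)^4}\le\sum_{n,l}\frac{e^{-2|n^{1/5}-l^{1/5}|}}{nl}\lesssim\sum_{i,j\ge1}\frac{e^{-2|i-j|}}{ij}<\infty .
\]
In the second inequality we grouped the indices into the blocks $i^5\le n<(i+1)^5$, on which $\sum1/n\lesssim1/i$. Hence $g\in\sF^\varphi\setminus\sF_0^\varphi$.

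\subsubsection{Step 4}
By \eqref{EQchi}, the constant $1$ belongs to $\sF_0^\varphi$ and has zero energy. So the two Dirichlet forms have conservative symmetric semigroups, and these differ by (1). Let $(T_t)$ be either of them. Kolmogorov's extension theorem gives a stationary reversible Markov process $(Z_t)$ with marginal $\fm$ and semigroup $(T_t)$. It is continuous in probability, so we may take it measurable. By \eqref{EQibp}, $T_tf-f=\int_0^tT_s\cL^\varphi f\,ds$ for $f\in C_c^\infty(\R^3)$. Hence $f(Z_t)-\int_0^t\cL^\varphi f(Z_s)ds$ is a martingale.

Apply martingale regularization to a countable family of test functions that is dense in $C_0(\R^3)$ and contains $\chi_R$ for integer $R$. This yields a c\`adl\`ag modification of $Z$ in the one-point compactification of $\R^3$. The estimate \eqref{EQexit} applies to this modification, and its right hand side tends to $0$ as $R\to\infty$ by \eqref{EQKlip}. So the paths are bounded on bounded time intervals. We obtain two Nelson laws with different two-time distributions, which proves (2).

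\subsubsection{Step 5}
We recover a Hamiltonian by undoing the ground state transform. This device goes back to \cite{AHS}, and was used in \cite{LL} for point interactions of the fractional Laplacian. Let $G$ be the generator of either form. Put $Hu:=-\varphi\,G(u/\varphi)$ for $u/\varphi\in\cD(G)$. Multiplication by $\varphi$ is unitary from $L^2(\fm)$ onto $L^2(\R^3)$. So $H$ is self-adjoint and non-negative, and $H\varphi=0$.

The distribution $L\varphi$ is smooth away from the origin, since $\varphi$ and $k$ are. Put $V:=L\varphi/\varphi$. If $u\in C_c^\infty(\R^3\setminus\{0\})$, then $f:=u/\varphi$ is a test function and
\[
Hu=-K_f\varphi=-L(f\varphi)+fL\varphi=-Lu+Vu .
\]
This proves (3). \qed

\section{The non-relativistic limit}\label{SEC6}

Consider the symbols \eqref{EQsymbol} with fixed masses $m_k>0$. We mark the associated objects with the index $c$. As $c\uparrow\infty$,
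\[
\Psi_c(\xi)=\sum_k\frac{|\xi_k|^2}{m_k+\sqrt{m_k^2+|\xi_k|^2/c^2}}\ \uparrow\ \Psi_\infty(\xi):=\sum_k\frac{|\xi_k|^2}{2m_k}.
\]
Let $V$ be admissible for some $c_0$, and hence for all $c\ge c_0$. Define $H_c=\Psi_c(D)+V$ as a form sum for $c_0\le c\le\infty$. The form domain of $H_\infty$ is $H^1(\R^d)\cap L^2(V_+dx)$.

\begin{theorem}\label{THMlim}
Let $\psi_0\in H^1(\R^d)\cap L^2(V_+dx)$ be normalized. Put $\psi_t^c:=e^{-itH_c}\psi_0$ and $\psi_t:=e^{-itH_\infty}\psi_0$. As $c\to\infty$, the laws $\bP^{\psi^c}$ converge weakly on $\Omega$ to the law of Nelson's diffusion, that is, the unique weak solution of
\begin{equation}\label{EQnelsonN}
dX^k_t=\frac1{m_k}(\re+\im)\frac{\nabla_k\psi_t}{\psi_t}(X_t)\,dt+\frac{dB^k_t}{\sqrt{m_k}},\qquad1\le k\le N,
\end{equation}
with the marginals $|\psi_t|^2dx$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We first prove convergence in energy:
\begin{equation}\label{EQenergy}
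\sup_{t\le T}\|\psi_t^c-\psi_t\|\to0,\qquad\sE_c(\psi_t^c-\psi_t)\to0\quad\text{for every }t .
\end{equation}
Adding a constant to $V$ only changes the waves by a time dependent phase, which does not affect the rates. So we may assume that $h_c(u)\ge\|u\|^2+(1-\kappa)\sE_c(u)$ for all $c\geq c_0$. The closed forms $h_c$ increase to $h_\infty$. Hence $H_c\to H_\infty$ in the strong resolvent sense \cite[Theorem~S.14]{RS}. This gives the first part of \eqref{EQenergy}, and also $H_c^{-1/2}\to H_\infty^{-1/2}$ strongly.

Let $v\in\cD(h_\infty)$. Then $\|H_c^{1/2}v\|\le\|H_\infty^{1/2}v\|$, and every weak limit $y$ of $H_c^{1/2}v$ satisfies $H_\infty^{-1/2}y=v$. Therefore $H_c^{1/2}v\to H_\infty^{1/2}v$ strongly. Applying this to $v=\psi_0$ and to $v=\psi_t$, we get
\[
H_c^{1/2}(\psi_t^c-\psi_t)=e^{-itH_c}H_c^{1/2}\psi_0-H_c^{1/2}\psi_t\to0 .
\]
This proves \eqref{EQenergy}. Note also that $\sE_c(\psi_t^c)\lesssim h_c(\psi_0)\le h_\infty(\psi_0)$, uniformly in $c$ and $t$.

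\emph{Step 2.} Next we identify the limit of the generators. The scaling $\Psi_c(\xi)=c^2\Psi_1(\xi/c)$ and the bound $\Psi_1\le\Psi_\infty$ give
\begin{equation}\label{EQmoments}
\begin{aligned}
\int|z|^2\nu_c(dz)&=\int|z|^2\nu_1(dz)<\infty,\\
\int(1\wedge|z|)|z|^2\nu_c(dz)&=\int\Big(1\wedge\frac{|z|}c\Big)|z|^2\nu_1(dz)\to0 .
\end{aligned}
\end{equation}
Fix $f\in C_c^\infty(\R^d)$. By \eqref{EQKbound} and \eqref{EQmoments}, $\|K_f^cu\|\lesssim\|u\|+\sE_c(u)^{1/2}$ uniformly in $c$. For a Schwartz function $u$ we have, in $L^2$,
\[
K_f^cu=f\Psi_c(D)u-\Psi_c(D)(fu)\to K_f^\infty u:=\sum_k\frac1{m_k}\Big(\frac12u\Delta_kf+\nabla_kf\cdot\nabla_ku\Big).
\]
The uniform bound extends this convergence to $u\in H^1$. Together with \eqref{EQenergy}, it also yields $K_f^c\psi_t^c\to K_f^\infty\psi_t$ in $L^2$.

Put $r^c(x,z):=|\psi_t^c(x)||\psi_t^c(x+z)|-\re\big(\overline{\psi_t^c(x)}\psi_t^c(x+z)\big)$, so that $0\le r^c\le\frac12|\delta_z\psi_t^c|^2$. By \eqref{EQK} and \eqref{EQgen},
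\[
\rho_t^c\,\cL_t^{\psi^c}f=(\re+\im)\big(\overline{\psi_t^c}\,K_f^c\psi_t^c\big)+\int\delta_zf\;r^c\,\nu_c(dz).
\]
The $L^1(\R^d)$ norm of the last term is at most a constant times
\[
\iint(1\wedge|z|)|\delta_z\psi_t^c|^2\nu_c(dz)dx\le4\sE_c(\psi_t^c-\psi_t)+2\|\nabla\psi_t\|^2\int(1\wedge|z|)|z|^2\nu_c(dz),
\]
and this tends to $0$. Consequently, for every $t$,
\[
\rho_t^c\,\cL_t^{\psi^c}f\to(\re+\im)\big(\overline{\psi_t}\,K_f^\infty\psi_t\big)=\rho_t\,\cL_t^\infty f\quad\text{in }L^1(\R^d),
\]
where $\cL_t^\infty$ is the generator of \eqref{EQnelsonN}. The norms are bounded uniformly in $t$ and $c$, so the convergence also holds in $L^1_T$.

\emph{Step 3.} We have verified conditions (a) and (b) of Lemma~\ref{LMtight} along any sequence $c_n\to\infty$. Condition (c) holds because $\|K_{\chi_R}^\infty\psi_t\|\lesssim R^{-1}\|\psi_t\|_{H^1}$ for $R\geq1$. So the laws $\bP^{\psi^{c_n}}$ are tight. Every limit point has the marginals $\rho_tdx$ and solves the martingale problem for $\cL^\infty$.

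Under such a law, the drift $\beta$ of \eqref{EQnelsonN} satisfies
\[
\bE\int_0^T|\beta(t,X_t)|^2dt\lesssim\int_0^T\|\nabla\psi_t\|^2dt<\infty .
\]
The martingale property therefore extends to $C_b^2$. By \cite[Theorem~II.2.42]{JS}, $X$ is continuous and is a weak solution of \eqref{EQnelsonN}. Two weak solutions with the same initial distribution, both having $\int_0^T|\beta(t,X_t)|^2dt<\infty$ a.s., have the same law \cite[Proposition~5.3.10]{KS}. Hence the limit point is unique.
\end{proof}

\appendix

\section{Entropy and semimartingale characteristics}\label{SECA}

We work on $\Omega_T$ and write $\bQ=\bQ^\mu$. Let $Y=Y(\omega,t,z)\ge0$ be predictable, with $\int_0^T\!\int(1\wedge|z|)|Y-1|\nu(dz)dt<\infty$ $\bP$-a.s. We say that $X$ \emph{has the intensity} $Y$ under $\bP$ if $X$ is a semimartingale with the characteristics
\[
\Big(\int_0^t\!\!\int_{|z|\le1}z\,(Y-1)\,\nu(dz)\,ds,\ \ 0,\ \ Y\nu(dz)\,dt\Big)
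\]
relative to the truncation $z1_{\{|z|\le1\}}$. The intensity is unique up to $\bP\otimes dt\otimes\nu$-null sets. We use the following standard results.

\begin{itemize}
\item[(A1)] \cite[Theorem~II.2.42]{JS} The process $X$ has the intensity $Y$ if and only if, for every $f\in C_b^2$,
\[
f(X_t)-\int_0^t\Big(Lf(X_s)+\int\delta_zf(X_s)(Y-1)\,\nu(dz)\Big)ds
\]
is a local martingale.
\item[(A2)] (Girsanov's theorem, \cite[Theorem~III.3.24]{JS}.) If $\bP\ll\bQ$, then $X$ has some intensity under $\bP$.
\item[(A3)] \cite[\S1.4]{DE} The map $\bP\mapsto\Ent(\bP\,|\,\bQ)$ is convex, and strictly convex where it is finite. It equals $\sup_F(\bE_\bP F-\log\bE_\bQ e^F)$, the supremum being over bounded Borel $F$. If $F$ has all exponential moments under $\bQ$, then $F\in L^1(\bP)$ for every $\bP$ of finite entropy, and
\[
\log\bE_\bQ e^F=\max\{\bE_\bP F-\Ent(\bP\,|\,\bQ):\ \Ent(\bP\,|\,\bQ)<\infty\}.
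\]
The last statement follows from the bounded case by truncation; the maximum is attained at $\bP=e^F\bQ/\bE_\bQ e^F$.
\end{itemize}

The next two lemmas are also known; compare \cite{Leo12}. We include the short proofs.

\begin{lemma}\label{LMcpt}
For $\alpha<\infty$, the set $\{\bP:\Ent(\bP\,|\,\bQ)\le\alpha\}$, viewed as a set of densities, is weakly compact in $L^1(\bQ)$. If $F$ has all exponential moments under $\bQ$, then $\bP\mapsto\bE_\bP F$ is weakly continuous on this set.
\end{lemma}
\begin{proof}
The set is convex, uniformly integrable and, by Fatou's lemma, closed in norm. It is therefore weakly compact by the Dunford--Pettis theorem. For $\bP$ in this set and $\lambda,M>0$, (A3) gives
\[
\bE_\bP\big[|F|1_{\{|F|>M\}}\big]\le\lambda^{-1}\big(\alpha+\log\bE_\bQ\exp(\lambda|F|1_{\{|F|>M\}})\big).
\]
Let $M\to\infty$ and then $\lambda\to\infty$. This shows that $\bE_\bP F$ is a uniform limit of the continuous functions $\bE_\bP[F1_{\{|F|\le M\}}]$.
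\end{proof}

\begin{lemma}\label{LMlower}
If $\Ent(\bP\,|\,\bQ)<\infty$ and $X$ has the intensity $Y$ under $\bP$, then
\[
\bE_\bP\int_0^T\!\!\int\ell(Y)\,\nu(dz)\,dt\le\Ent(\bP\,|\,\bQ).
\]
\end{lemma}
\begin{proof}
Put $s_n:=1_{\{|z|>1/n\}}\big((-n)\vee\log Y\wedge n\big)$ and
\[
F_n:=\sum_{t\le T}s_n(t,X_t-X_{t-})-\int_0^T\!\!\int(e^{s_n}-1)\,\nu(dz)\,dt .
\]
Under $\bQ$, the variable $F_n$ has all exponential moments. Moreover $e^{F_n}$ is the terminal value of a positive local martingale starting from $1$, so $\bE_\bQ e^{F_n}\le1$. By (A3),
\[
\Ent(\bP\,|\,\bQ)\ge\bE_\bP F_n=\bE_\bP\int_0^T\!\!\int(s_nY-e^{s_n}+1)\,\nu(dz)\,dt .
\]
The integrand is non-negative and increases to $\ell(Y)$, so monotone convergence gives the result.
\end{proof}

\end{document}
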